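# Explicit late-time form of the non-equilibrium Green's functions in kinetic theory

Claude

*Autonomous unpublished manuscript*

## Abstract

The pre-equilibrium stage of a heavy-ion collision is commonly described by non-equilibrium Green's functions of the energy-momentum tensor, which are tabulated numerically. We derive their late-time form, with error bounds, from the conformal Boltzmann equation in the relaxation time approximation. The evolution starts on the attractor at $\tau=0$, and no moment truncation is made. All ten transverse response functions are given by Hankel functions times a factor built from the exact dispersion relation, with no matching constants. The formulas hold uniformly from $k=0$ up to any $k\tau_R$ below the value at which the relevant hydrodynamic mode disappears. We also find the exact damping exponent of the perturbed distribution at every wave number. It follows that the energy response approaches a damped Bessel function uniformly in $k$, at the sharp rate $(\tau_R/\tau)^{5/12}$, although every fixed mode with $k\neq0$ eventually leaves the hydrodynamic regime. For rapidity-dependent energy perturbations the late-time response reduces to two functions of the longitudinal wave number.

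## I. Introduction

Hydrodynamic simulations of heavy-ion collisions need the energy-momentum tensor at a time of about $1\,\mathrm{fm}/c$. Initial state models provide it much earlier, when the matter is far from equilibrium. The KøMPøST framework [1,2] connects the two stages through the linear response of kinetic theory around an expanding background.

Kamata, Martinez, Plaschke, Ochsenfeld and Schlichting [3] computed the required Green's functions in the relaxation time approximation (RTA) by integrating a truncated hierarchy of moments. They observed a crossover from free streaming to damped sound propagation, and listed the asymptotics of the Green's functions as an open problem. Du, Schlichting and Zhu [4] extended the computation to 3+1 dimensions and tested constitutive relations numerically. Ke and Yin [5] found numerically that sound dominates the response well beyond small gradients. Most recently, Sharell, Brewer and Ke [6] applied adiabatic hydrodynamization [7] at finite transverse wave number $k$. They followed the instantaneous spectrum of a truncated hierarchy with constant relaxation time $\tau_R$, and found that its gap closes at $k\tau_R\approx4.53$.

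Analytic results exist for related problems. The RTA poles of a static medium are known [8], as are the solutions of ideal hydrodynamics on Bjorken flow [9–11]. An and Spaliński [12] obtained the late-time behavior at fixed $k$ in Müller–Israel–Stewart theory, with amplitudes that are fitted to numerical solutions.

The kinetic problem has two additional difficulties. The perturbation first passes through a stage without a small parameter, and in a conformal system $k\tau_R$ grows without bound. In this work we control the evolution through both. In terms of $x=\tau/\tau_R$, $\kappa=k\tau$ and $z=\kappa/\sqrt3$, the simplest consequence is that the energy response obeys

$$
G_s^s(\kappa,x)=\frac89\,\Gamma(\tfrac13)\Big(\frac z2\Big)^{2/3}J_{-2/3}(z)\,e^{-\kappa^2/(10x)}+O(x^{-5/12})\tag{1}
$$

uniformly in $0\le\kappa<\infty$, where the exponent $5/12$ is optimal. The main result, Eq. (36), gives all ten response functions of Ref. [3] to all orders in $k\tau_R$. Its error is small relative to the amplitude even where that amplitude is exponentially small. Equation (37) gives the damping exponent at all wave numbers. To our knowledge these are the first such results for the kinetic Green's functions.

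Section II introduces the kinetic equation and Sec. III treats the background. The perturbations are analyzed in Sec. IV and the Green's functions are obtained in Sec. V. We conclude in Sec. VI. Two appendices contain the spectral analysis and the differential inequalities used in the text.

## II. Boltzmann equation for the angular energy distribution

We consider massless particles with $T\tau_R=5\eta/s=\mathrm{const}$ and energy density $e\propto T^4$, in Milne coordinates $(\tau,\mathbf x,\varsigma)$. Let $v^\mu=(1,\mathbf v)$ be the particle velocity in the orthonormal Milne frame, with azimuth $\phi$ and longitudinal component $v_3$. The average over directions is denoted by $\langle\cdot\rangle$.

We use $F\propto\int d|\mathbf p|\,|\mathbf p|^3f$, normalized by $T^{\mu\nu}=\langle v^\mu v^\nu F\rangle$. With a dot for $\tau\partial_\tau$, the RTA equation with Landau matching becomes

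$$
\dot F=\big(A-\tfrac43\big)F-(\tau\mathbf v_\perp\!\cdot\!\nabla_\perp+v_3\partial_\varsigma)F-\frac{\tau}{\tau_R}\,u_\mu v^\mu\Big[F-\frac{e}{(u_\mu v^\mu)^4}\Big],\tag{2}
$$

$$
A=v_3(1-v_3^2)\partial_{v_3}-4Y=S-\tfrac52Y,\qquad Y=v_3^2-\tfrac13 .\tag{3}
$$

Integration by parts shows that $S$ is real and skew-adjoint on $L^2$ of the sphere. The Hermitian part of $A$ is therefore at most $5/6$.

Particles that have not yet scattered sit on the ring $v_3=0$. We therefore split distributions as $h=h_r(\mathbf v)+2\delta(v_3)\sigma(\phi)$ and use the Hilbert norm $\|h\|^2=\langle|h_r|^2\rangle+\int|\sigma|^2d\phi/2\pi$. We also use $\|h\|_1=\langle|h|\rangle$. Throughout, constants $C$ and those implied by $O(\cdot)$ are independent of $k$ and $\tau$. The symbol $\asymp$ means equality up to such constants.

## III. Evolution of the boost invariant background

As in Ref. [3], the background starts from $\tau F\to2E_0\delta(v_3)$ at $\tau\to0$. Define

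$$
\xi=\int_0^\tau\frac{d\tau'}{\tau_R(\tau')},\qquad N=\frac{E_0}{\tau e},\qquad b=\frac Fe,\qquad p_i=\langle v_i^2b\rangle,\qquad p=p_3 .
$$

Primes denote values at an earlier time $\tau'$. Integration along characteristics gives [13]

$$
b=2w\,\delta(v_3)+\int_0^\xi d\xi'\,\frac{e(\tau')}{e(\tau)}\,\frac{e^{-(\xi-\xi')}}{[1+(\tau^2/\tau'^2-1)v_3^2]^2},\qquad w=Ne^{-\xi}.\tag{4}
$$

For $E=\tau e$, the condition $\langle b\rangle=1$ reads $e^\xi E=E_0+\int_0^\xi d\xi'e^{\xi'}E'\,K(\tau'/\tau)$. Here $K(t)=\langle\sqrt{1-(1-t^2)v_3^2}\rangle\le1$ is Lipschitz, and $\tau^{3/4}\propto\int_0^\xi E'^{-1/4}d\xi'$. This fixed point problem is a contraction on short intervals of $\xi$. Since $E_0e^{-\xi}\le E\le E_0$, its unique solution exists for all times.

By Eq. (4), $b$ decreases with $|v_3|$, so $0\le p\le1/3$. Energy conservation gives

$$
\dot N=pN,\qquad \dot x=\frac{3-p}{4}\,x .\tag{5}
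$$

Hence $x'\le x(\tau'/\tau)^{2/3}$, $\frac43x\le\xi\le\frac32x$ and $w\le Ce^{-x}$. The regular part of $b$ obeys

$$
\dot b_r=(A+p-\tfrac13)\,b_r-x\,(b_r-1).\tag{6}
$$

The first term amplifies norms by at most $(N/N')(\tau/\tau')^{1/2}$. Because $2/3>1/2$, the source is integrable at $\tau'=0$, and $\|b_r\|\le C$ for $x\le1$.

For $x\ge1$, Eq. (6) damps at a rate of at least $x-5/6$. A source of size $O(x^{-n})$ therefore produces a response of size $O(x^{-n-1})$. The equation for $b_r-1$ has a bounded source, so $b_r-1$ and $p-1/3$ are $O(1/x)$. Since $A1=-4Y$, the equation for $b_r-1+4Y/x$ then has a source $O(1/x)$. We conclude that

$$
b_r=1-\frac{4Y}{x}+O(x^{-2}),\qquad p=\frac13-\frac{16}{45x}+O(x^{-2}),\qquad \dot x=\frac23x+\frac4{45}+O(x^{-1}).\tag{7}
$$

We choose the unit of time such that $x=\tau^{2/3}[1+O(1/x)]$. Likewise $N=N_\infty\tau^{1/3}[1+O(1/x)]$ with a constant $N_\infty>0$, and $\xi=\frac32x+O(\ln x)$ at large $x$.

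## IV. Energy and momentum perturbations around the attractor

### A. Evolution equation and initial conditions

Let $\delta F=e(\tau)\,h\,\exp(ikx_1+iq\varsigma)$, and write $\rho=\langle h\rangle$ and $j_i=\langle v_ih\rangle$. Landau matching gives $\delta u_i=j_i/(1+p_i)$ and $\delta\tau_R/\tau_R=-\rho/4$. The linearization of Eq. (2) is then

$$
\begin{aligned}
\dot h&=\big[A+p-\tfrac13-i\kappa v_1-iqv_3\big]h-x\,(h-\mathcal Qh),\\
\mathcal Qh&=\frac{5-b}{4}\,\rho+(3+b)\sum_i\frac{v_ij_i}{1+p_i}.
\end{aligned}\tag{8}
$$

The initial conditions of Ref. [3], in the limit $\tau_0\to0$, have $h_r=0$. An energy perturbation has $\sigma=1$. Momentum perturbations parallel and perpendicular to $\mathbf k$ have $\sigma=2\cos\phi$ and $\sigma=2\sin\phi$. We call the three solutions $h^s$, $h^\parallel$ and $h^\perp$. We allow $q\ne0$ only for $h^s$, as in Ref. [4], and constants may then depend on $q$.

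If $U$ is the propagator of the square bracket in Eq. (8), then

$$
h(\tau)=e^{-\xi}U(\tau,0)h(0)+\int_0^\xi d\xi'\,e^{-(\xi-\xi')}\,U(\tau,\tau')\,\mathcal Q'h' .\tag{9}
$$

The operator $U$ describes free streaming, rescaled by $N/N'$. A particle keeps its azimuth, does not gain energy, and acquires the phase $e^{-ik\ell\cos\phi-iq\Delta\varsigma}$. Its displacements $\ell$ and $\Delta\varsigma$ do not depend on $\phi$, and $(\tau-\tau')\sqrt{1-v_3'^2}\le\ell\le\tau-\tau'$. Together with Eq. (3) this gives

$$
\|U\|_1\le N/N',\qquad \|U\|\le(N/N')(\tau/\tau')^{1/2}.\tag{10}
$$

The difference $U-U|_{k=0}$ obeys the same bounds with an extra factor $\kappa$.

Both norms of $\mathcal Qh$ are at most $C(|\rho|+|\mathbf j|)\le C\|h\|_1$. The $n$-th iterate of Eq. (9) is thus bounded in $\|\cdot\|_1$ by $Cw\,(C\xi)^n/n!$, so the bounded solution exists and is unique. Inserting it into Eq. (9) and arguing as for $b_r$, we find on any bounded range of $x$

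$$
\|h\|\le C,\qquad \|h-h^{(0)}\|\le C\kappa ,\tag{11}
$$

where the superscript $(0)$ marks the solution with $k=0$.

At large $k$ the scattered particles dephase. The azimuthal integral in a moment of $U\mathcal Q'h'$ produces Bessel functions $J_n(k\ell)$ with $|n|\le2$, which are $O((k\ell)^{-1/2})$. The remaining average $\langle(1+b')(1-v_3^2)^{-1/4}\rangle$ is bounded because $b'$ decreases with $|v_3|$. Therefore

$$
\big|\langle v^\mu\,U\mathcal Q'h'\rangle\big|\le C\,\frac{N}{N'}\,\frac{|\rho'|+|\mathbf j'|}{\sqrt{k(\tau-\tau')}} .\tag{12}
$$

For $q=0$ the conservation laws are

$$
\dot\rho=p\rho-\langle v_3^2h\rangle-i\kappa j_1,\qquad \dot j_i=pj_i-i\kappa\langle v_1v_ih\rangle\quad(i=1,2).\tag{13}
$$

At $k=q=0$ the response is known exactly [1,2]:

$$
\langle h^s\rangle=1-\frac p3,\qquad \langle v_1h^\parallel\rangle=\langle v_2h^\perp\rangle=N .\tag{14}
$$

The second relation follows from Eq. (13). For the first, note that $a^4F(a\tau)$ is the background with $E_0$ replaced by $a^3E_0$, and differentiate at $a=1$.

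### B. Late-time equation and instantaneous modes

For $x\ge1$ we set $\Psi=(h_r,\,x^2\sigma)$ and $\theta=k\tau_R=\kappa/x$. The ring component obeys $\dot\sigma=(p-x-i\kappa\cos\phi)\sigma+O(xw\|h\|)$. With the weight $x^2$, the couplings between the two components of $\Psi$ are $O(1/x)$ in both directions. Inserting Eq. (7) into Eq. (8) gives

$$
\dot\Psi=\big[xL_\theta+S+B+O(1/x)\big]\Psi,\qquad L_\theta=P-1-i\theta v_1 ,\tag{15}
$$

where the remainder is a bounded operator independent of $k$. On the ring, $P=S=0$ and $B=5/3$. On the regular part, with moments $\rho$ and $\mathbf j$,

$$
Ph_r=\rho+3\,\mathbf v\!\cdot\!\mathbf j,\qquad B=V-\tfrac52Y-iqv_3,\qquad Vh_r=(1-P)\big[Y(\rho-3\,\mathbf v\!\cdot\!\mathbf j)\big].\tag{16}
$$

Here $P$ is an orthogonal projector, and $V$ is the limit of $x(\mathcal Q-P)$.

Put $\zeta=(1+\lambda)/\theta$, $\alpha=\operatorname{arccot}\zeta$ and $\omega=1-\zeta\alpha$. The eigenvalues of $L_\theta$ with $\operatorname{Re}\lambda>-1$ solve the static dispersion relations [8]

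$$
\text{sound: }\ \theta^2-\theta(\alpha+3\zeta\omega)+3\omega=0,\qquad\text{shear: }\ \theta=\tfrac32(\alpha-\zeta\omega).\tag{17}
$$

Appendix A proves that the following list is complete. There are two simple, non-real sound eigenvalues $\lambda_+$ and $\lambda_-=\bar\lambda_+$ for $0<\theta<\theta_+$, where $\theta_+$ is the known critical value, about $4.53$ [6,8]. There is one real shear eigenvalue $\lambda_\perp$ per polarization for $\theta<\theta_\perp=3\pi/4$. Their real parts are negative for $\theta>0$ and tend to $-1$ at the critical values. The eigenfunctions are

$$
r_+=\frac{1+3c\,v_1}{1+\lambda_++i\theta v_1},\qquad c=\frac{i\lambda_+}{\theta},\qquad r_\perp=\frac{3v_2}{1+\lambda_\perp+i\theta v_1},\tag{18}
$$

together with $r_-(\mathbf v)=\overline{r_+(-\mathbf v)}$ and a second shear mode $r_3$, obtained by $v_2\to v_3$. They are analytic in $\theta$, including at $\theta=0$, where Eq. (17) gives

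$$
\lambda_+=-\frac{i\theta}{\sqrt3}-\frac{2\theta^2}{15}-\frac{8i\theta^3}{75\sqrt3}+O(\theta^4),\qquad\lambda_\perp=-\frac{\theta^2}{5}+O(\theta^4).\tag{19}
$$

The operator $L_\theta$ is symmetric for the bilinear form $\langle fg\rangle$. Hence $\langle r_ar_b\rangle=0$ for $a\neq b$, and simplicity implies $\langle r_a^2\rangle\ne0$. The effect of the expansion on each mode will be given by the elementary angular integral

$$
\beta_a(\theta)=\frac{\langle r_a\,(V-\frac52Y)\,r_a\rangle}{\langle r_a^2\rangle},\qquad \beta_\pm(0)=\tfrac16,\quad\beta_\perp(0)=\tfrac13,\quad\beta_3(0)=-\tfrac23 .\tag{20}
$$

We always work within one sector of the reflection symmetries of Eq. (8). For $q=0$, the sector of $h^s$ and $h^\parallel$ contains the modes $\pm$, and that of $h^\perp$ contains the mode $\perp$. For $q\ne0$, the sector of $h^s$ contains the modes $\pm$ and $3$.

### C. Evolution for $k\tau\le1$

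Projecting Eq. (15) onto functions $\rho+3\mathbf v\cdot\mathbf j$ and dropping the remainder gives ideal hydrodynamics,

$$
\dot\rho=-i\kappa j_1-iqj_3,\quad \dot j_1=\tfrac13j_1-\tfrac i3\kappa\rho,\quad \dot j_2=\tfrac13j_2,\quad \dot j_3=-\tfrac23j_3-\tfrac i3q\rho .\tag{21}
$$

Its solutions are known [9–11]. We have to show which solution $m_{\rm id}$ is selected by the far-from-equilibrium stage. For $q=0$ it will be

$$
\begin{aligned}
h^s:&\quad(\rho,\ ij_1)=\tfrac89\Gamma(\tfrac13)(z/2)^{2/3}\big(J_{-2/3}(z),\ J_{1/3}(z)/\sqrt3\big),\\
h^\parallel:&\quad(i\rho,\ j_1)=N_\infty\tau^{1/3}\,\Gamma(\tfrac23)(z/2)^{1/3}\big(\sqrt3J_{2/3}(z),\ J_{-1/3}(z)\big),\\
h^\perp:&\quad j_2=N_\infty\tau^{1/3}.
\end{aligned}\tag{22}
$$

For $q\neq0$ we assume $q^2\ne1/3$ and put $\nu=\frac13\sqrt{1-3q^2}$. The solution will then be $\rho=3\dot\psi+2\psi$, $j_1=-i\kappa\psi$, $j_3=-iq\psi$, with

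$$
\psi=\sum_\pm a_\pm(q)\,\tau^{-1/3\pm\nu}\,\Gamma(1\pm\nu)\,(z/2)^{\mp\nu}J_{\pm\nu}(z)\tag{23}
$$

and coefficients $a_\pm$ independent of $k$.

To prove this, write $m=P\Psi$ and $g=(1-P)\Psi$, and allow an additional source $f$ in Eq. (15). The operator $PS$ is bounded and $PV=0$. For $\kappa\le1$ and $x\ge1$ we therefore have

$$
\begin{aligned}
\dot m&=P(A-iqv_3-i\kappa v_1)\,m+Pf+O(\|g\|+\|m\|/x),\\
\tau\partial_\tau\|g\|&\le-(x-C)\|g\|+C\|m\|+\|f\| .
\end{aligned}\tag{24}
$$

The matrix in the first line is that of Eq. (21). Its Hermitian part is at most $1/3$.

*Homogeneous perturbations.* Let $n=1/3$ for momentum perturbations. For energy perturbations let $n=0$ if $q=0$, and $n=\operatorname{Re}\nu-1/3\in[-1/3,0)$ otherwise. An energy perturbation with $k=0$ is axially symmetric, so $m^{(0)}$ contains only $\rho$ and, if $q\ne0$, $j_3$. In the latter case the matrix has eigenvalues $-1/3\pm\nu$, and we measure $m^{(0)}$ in its eigenbasis. In all cases the comparison estimate (B2), with $\varrho=n$, gives $\|m^{(0)}\|+x\|g^{(0)}\|\le C\tau^n$.

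Furthermore $m^{(0)}=m^{(0)}_{\rm id}+O(\tau^n/x)$. For $q=0$ this follows from Eqs. (7) and (14). For $q\ne0$ the two eigencomponents obey $\dot m_\pm=(-\frac13\pm\nu)m_\pm+O(\tau^{n-2/3})$. Since $\operatorname{Re}\nu<1/3$, the products $\tau^{1/3\mp\nu}m_\pm$ converge with the required accuracy. Their limits define $a_\pm(q)$.

*Finite $k$.* The difference $\Psi-\Psi^{(0)}$ obeys Eq. (24) with $f=-i\kappa v_1\Psi^{(0)}=O(\kappa\tau^n)$, and it is $O(k)$ at $x=1$ by Eq. (11). We apply (B2) with $\varrho=1+n>1/3$ and $X_1=\max(\|m-m^{(0)}\|,\,C_1\kappa\tau^n)$, where $C_1$ is large. This gives

$$
\|m-m^{(0)}\|+x\|g-g^{(0)}\|\le C\kappa\tau^n .\tag{25}
$$

Now let $d=(m-m^{(0)})-(m_{\rm id}-m^{(0)}_{\rm id})$. It is $O(k)$ at $x=1$, and Eqs. (24) and (25) give

$$
\tau\partial_\tau\|d\|\le\tfrac13\|d\|+Ck\,\tau^{n+1/3}.
$$

Thus $d=O(\kappa N/x)$ for $n=1/3$, and $d=O(\kappa/x)$ for $n<0$.

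*The resonant case $n=0$.* Here the last inequality would lose a logarithm. We use instead $Z=j_1/\kappa+i\rho/2$, whose vanishing at $k\to0$ is the universal pre-flow relation [1,14]. Equation (13) gives exactly

$$
\dot Z=(p-1)Z+\tfrac12\kappa j_1-\tfrac i2\langle(v_1^2-v_2^2)h\rangle .\tag{26}
$$

The last average vanishes on $h^{(0)}$ and on the range of $P$. By Eqs. (11) and (25) it is $O(\kappa/(1+x))$. Also $j_1=O(\kappa)$, so $Z$ is bounded, and integrating Eq. (26) from $\tau=0$ yields $Z=O(\kappa)$.

Set $d_1=\rho-\rho_{\rm id}-(\rho^{(0)}-\frac89)$, $d_2=Z-Z_{\rm id}$ and $\Delta j=j_1-j_{1,\rm id}$. For $x\ge1$, Eqs. (13), (25) and (26) give

$$
\dot d_1=-i\kappa\Delta j+O(\kappa/x),\qquad \dot d_2=-\tfrac23d_2+\tfrac12\kappa\Delta j+O(\kappa/x),
$$

where $|\Delta j|\le\kappa(|d_1|+|d_2|+C/x)$. Both $d_i$ are $O(k)$ at $x=1$, and $\kappa/x\asymp k\tau^{1/3}$. Gronwall's inequality then gives $d_i=O(\kappa/x)$.

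We have shown that for $\kappa\le1$ and $x\ge1$

$$
\|\Psi-m_{\rm id}\|\le\frac Cx\times\begin{cases}1&\text{for } h^s,\\ N&\text{for } h^\parallel,\ h^\perp.\end{cases}\tag{27}
$$

### D. Evolution for $k\tau\ge1$

We now take $x$ large and $\theta\le\theta_1$, and let constants depend on $\theta_1$. For $q=0$, $\theta_1$ is any number below the critical value of the sector. For $q\neq0$ we choose $\theta_1>0$ so small that $\lambda_\perp\le\operatorname{Re}\lambda_+$ and $\operatorname{Re}\beta_3\le\operatorname{Re}\beta_+$ on $[0,\theta_1]$. This is possible by Eqs. (19) and (20).

Let $x_*$ be the value of $x$ at the time when $\kappa=1$. Since $k\asymp\theta x^{-1/2}$ is small, so is

$$
\frac1{x_*}\asymp k^{2/3}\asymp\varepsilon,\qquad \varepsilon\equiv\frac{(1+\kappa)^{2/3}}{x}\le Cx^{-1/3}.\tag{28}
$$

*Separation of the continuum.* Put $\hat r_a=r_a/\langle r_a^2\rangle^{1/2}$ and $y_a=\langle\hat r_ah_r\rangle$, with the root continued from its positive value at $\theta=0$. Then $\Pi_\theta\Psi=\sum_ay_a\hat r_a$ is the spectral projection on the discrete modes, and we redefine $g=(1-\Pi_\theta)\Psi$. The $r_a$ are smooth and $\dot\theta=\theta/3+O(1/x)$, so Eq. (15) gives

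$$
\dot y=\big[\kappa D(\theta)+\mathsf B(\theta)\big]y+O(\|g\|+|y|/x).\tag{29}
$$

Here $D=\operatorname{diag}(\lambda_a/\theta)$ has distinct entries on $[0,\theta_1]$, and

$$
\mathsf B_{ab}=\langle\hat r_a(S+B)\hat r_b\rangle+\tfrac13\theta\,\langle\hat r_b\,\partial_\theta\hat r_a\rangle .
$$

On the diagonal, the terms with $S$, $q$ and $\partial_\theta$ vanish by antisymmetry, parity and normalization respectively. Thus $\mathsf B_{aa}=\beta_a$.

The remainder obeys $\dot g=[x(L_\theta-\Pi_\theta)+S]g+O(\|\Psi\|)$. The operator $L_\theta-\Pi_\theta$ has no spectrum in $\operatorname{Re}\lambda>-1$. By (B3) there are, for any $\delta>0$, equivalent norms in which

$$
\tau\partial_\tau\|g\|_\theta\le\big[-(1-\delta)x+C\big]\|g\|_\theta+C|y| .\tag{30}
$$

We fix $\delta$ such that $\operatorname{Re}\lambda_a\ge-1+2\delta$ on $[0,\theta_1]$.

*Diagonalization.* With $\theta=0$ and no remainder, Eq. (29) is the ideal system (21). A system $dy/d\kappa=(D+\mathsf B/\kappa)y$ with constant matrices and distinct diagonal $D$ has a fundamental matrix [15]

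$$
W(\kappa)\operatorname{diag}\big(\kappa^{\mathsf B_{aa}}e^{\kappa D_a}\big),\qquad W=1+W_1/\kappa+O(\kappa^{-2})\quad(\kappa\to+\infty).
$$

For the ideal system, the columns $+$ and $-$ can be taken as the solutions built from the Hankel functions $H^{(2)}$ and $H^{(1)}$. Both $W$ and $W^{-1}$ are bounded for $\kappa\ge1$.

The differences $D(\theta)-D(0)$ and $\mathsf B(\theta)-\mathsf B(0)$ are $O(\theta)$, and $\theta/\kappa=1/x$. The evolution matrix of $W^{-1}y$ is therefore $\kappa D(\theta)+\operatorname{diag}\beta_a(\theta)+R(\theta)+O(1/x)$. Here $R$ is the sum of $[D(\theta)-D(0),W_1]$ and the off-diagonal part of $\mathsf B(\theta)-\mathsf B(0)$. It is smooth, off-diagonal and $O(\theta)$.

We remove $R$ by setting $y=W(1+\mathsf T/\kappa)\tilde y$, with $\mathsf T_{ab}=R_{ab}/(D_b-D_a)$ and $\mathsf T_{aa}=0$. Both $\mathsf T/\kappa$ and its derivative are $O(1/x)$, so

$$
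\dot{\tilde y}_a=(x\lambda_a+\beta_a)\,\tilde y_a+O(\|g\|+|\tilde y|/x).\tag{31}
$$

*Integration.* Define

$$
\begin{aligned}
\Lambda_a(\theta)&=\frac3{\theta^2}\int_0^\theta t\,\lambda_a(t)\,dt,\\
\Phi_a&=\Big(x+\frac25\Big)\Lambda_a(\theta)-\kappa D_a(0)+\int_0^\theta\Big[3\beta_a(t)-3\beta_a(0)-\frac25\lambda_a(t)\Big]\frac{dt}{t},\\
\mathcal E_a&=\Big(\frac{\langle r_a(0)^2\rangle}{\langle r_a(\theta)^2\rangle}\Big)^{1/2}e^{\Phi_a},
\end{aligned}\tag{32}
$$

where $D_\pm(0)=\mp i/\sqrt3$ and $D_\perp(0)=0$. Equation (7) and the identity $\theta\,\partial_\theta\Lambda=3\lambda-2\Lambda$ give $\tau\partial_\tau(x\Lambda)=x\lambda+\frac4{15}(\Lambda-\lambda)+O(1/x)$. The two terms with coefficient $2/5$ cancel the second contribution, leaving

$$
\dot\Phi_a=x\lambda_a+\beta_a-\kappa D_a(0)-\beta_a(0)+O(1/x).
$$

At $\kappa=1$ we have $\Phi_a=O(\varepsilon)$ and $\Pi_\theta=P+O(\varepsilon)$. Equation (27) therefore supplies the initial values of $\tilde y$ and $g$ with relative error $O(\varepsilon)$.

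We apply (B2) to Eqs. (30) and (31) with $\varrho=\max_a\operatorname{Re}(x\lambda_a+\beta_a)$. The result is $|\tilde y|+x\|g\|\le C\mathcal M$. With $I_a=-\operatorname{Re}\Lambda_a$, the envelopes $\mathcal M$ of the three solutions are

$$
\mathcal M^s=(1+\kappa)^{1/6}e^{-xI_+},\qquad\mathcal M^\parallel=N(1+\kappa)^{-1/6}e^{-xI_+},\qquad\mathcal M^\perp=Ne^{-xI_\perp}.\tag{33}
$$

The remainder in Eq. (31) is thus $O(\mathcal M/x)$. No mode grows faster than $\mathcal M$, and $\int_{\kappa\ge1}d\ln\tau/x=O(\varepsilon)$. Variation of constants gives $\tilde y_a=e^{\Phi_a}(W^{-1}y_{\rm id})_a+O(\varepsilon\mathcal M)$, where $y_{\rm id}$ lists the components of $m_{\rm id}$ in the basis $\hat r_a(0)$.

To undo the transformations, split $m_{\rm id}=\sum_am^{(a)}_{\rm id}$ according to the columns of $W$. For sound this is the splitting $J=\frac12(H^{(2)}+H^{(1)})$. Each part equals $n_ar_a(0)$ up to a relative correction $O(1/\kappa)$, with $n_\pm=\langle m^{(\pm)}_{\rm id}\rangle$ and $n_\perp=j_{2,\rm id}$. Products of this correction with terms $O(\theta)$ are $O(1/x)$. We obtain

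$$
h=\sum_a\mathcal E_a\Big\{m^{(a)}_{\rm id}+n_a\big[r_a(\theta)-r_a(0)\big]\Big\}+O(\varepsilon\mathcal M).\tag{34}
$$

Since all transformations have bounded inverses, the leading term has norm $\asymp\mathcal M$.

Equation (34) also holds for $\kappa\le1$. There $\mathcal E_a-1$ and $r_a(\theta)-r_a(0)$ are $O(\kappa/x)$, while the Hankel parts are at most $O(\kappa^{-2/3}\mathcal M)$. The formula thus reduces to Eq. (27).

## V. Green's functions of the energy-momentum tensor

### A. Transverse response functions

For $q=0$, the ten response functions of Refs. [2,3] are

$$
\begin{gathered}
G_s^s=\langle h^s\rangle,\quad G_s^v=i\langle v_1h^s\rangle,\quad G_s^{t,\delta}=\langle v_2^2h^s\rangle,\quad G_s^{t,k}=\langle(v_1^2-v_2^2)h^s\rangle,\\
G_v^s=i\langle h^\parallel\rangle,\quad G_v^{v,\delta}+G_v^{v,k}=\langle v_1h^\parallel\rangle,\quad G_v^{t,\delta}=i\langle v_2^2h^\parallel\rangle,\\
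G_v^{t,k}+G_v^{t,m}=i\langle(v_1^2-v_2^2)h^\parallel\rangle,\quad G_v^{v,\delta}=\langle v_2h^\perp\rangle,\quad G_v^{t,m}=2i\langle v_1v_2h^\perp\rangle .
\end{gathered}\tag{35}
$$

The moments of the eigenfunctions follow from $PL_\theta=-i\theta Pv_1$ and axial symmetry about $\mathbf k$. With weights $1$, $v_1$, $v_1^2$ and $v_2^2$, the moments of $r_+$ are $1$, $c$, $c^2$ and $(1-c^2)/2$. For shear, $\langle v_2r_\perp\rangle=1$ and $\langle v_1v_2r_\perp\rangle=i\lambda_\perp/\theta$.

We insert these into Eq. (34) and use $\mathcal E_-=\bar{\mathcal E}_+$. With the abbreviations

$$
\mathcal A_s=\tfrac89\Gamma(\tfrac13)(z/2)^{2/3},\qquad\mathcal A_v=\sqrt3\,N\,\Gamma(\tfrac23)(z/2)^{1/3},\qquad\mathbf c=\Big(1,\ \frac{1-c^2}2,\ \frac{3c^2-1}2\Big),
$$

we arrive at the main result,

$$
\boxed{\begin{aligned}
\big(G_s^s,\ G_s^{t,\delta},\ G_s^{t,k}\big)&=\mathcal A_s\operatorname{Re}\big[\mathbf c\,\mathcal E_+H^{(2)}_{-2/3}(z)\big]+O(\varepsilon\mathcal M^s),\\
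G_s^v&=\mathcal A_s\operatorname{Re}\big[c\,\mathcal E_+H^{(2)}_{1/3}(z)\big]+O(\varepsilon\mathcal M^s),\\
\big(G_v^s,\ G_v^{t,\delta},\ G_v^{t,k}+G_v^{t,m}\big)&=\mathcal A_v\operatorname{Re}\big[\mathbf c\,\mathcal E_+H^{(2)}_{2/3}(z)\big]+O(\varepsilon\mathcal M^\parallel),\\
G_v^{v,\delta}+G_v^{v,k}&=\mathcal A_v\operatorname{Re}\big[c\,\mathcal E_+H^{(2)}_{-1/3}(z)\big]+O(\varepsilon\mathcal M^\parallel),\\
\big(G_v^{v,\delta},\ G_v^{t,m}\big)&=N\mathcal E_\perp\,\big(1,\ -2\lambda_\perp/\theta\big)+O(\varepsilon\mathcal M^\perp).
\end{aligned}}\tag{36}
$$

These formulas hold for large $x$, uniformly in $0\le\kappa\le\theta_1x$. One may take any $\theta_1<\theta_+$ in the first four lines and any $\theta_1<3\pi/4$ in the last. The error relative to the envelope is $O(1/x)$ at fixed $\kappa$ and $O(x^{-1/3})$ at fixed $k\tau_R$.

No matching constant appears. The far-from-equilibrium stage enters only through the number $8/9$, which is fixed by scale invariance, and through the background ratio $N=E_0/(\tau e)$.

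### B. Damping at arbitrary wave number

Let $\gamma_a=-\operatorname{Re}\lambda_a$ below the critical value and $\gamma_a=1$ from there on. This function is continuous. We show that for $q=0$, as $x\to\infty$ and uniformly in $\kappa\ge0$,

$$
\frac1x\ln\|h\|=-I_a(\theta)+o(1),\qquad I_a(\theta)=\frac3{\theta^2}\int_0^\theta t\,\gamma_a(t)\,dt ,\tag{37}
$$

with $a=+$ for $h^s$ and $h^\parallel$, and $a=\perp$ for $h^\perp$. Both $I_a$ and $\theta\,\partial_\theta I_a$ are bounded. Equation (7) therefore gives $\int x\gamma_a\,d\ln\tau=xI_a+O(\ln x)$ for the integral starting at $x=1$.

*Upper bound.* Fix a small $\delta>0$ and a large $\Theta$. While $\theta\le\Theta$, estimate (B3) applied to Eq. (15) shows that $\|\Psi\|_\theta$ decays at a rate of at least $(\gamma_a-\delta)x-C$.

For the subsequent evolution, restart Eq. (9) at the first time $\xi_1$ at which both $\theta\ge\Theta$ and $x\ge1/\delta$. Equation (11) covers $x\le1/\delta$. After $\xi_1$, the bounds (10) are at most $e^{\delta(\xi-\xi')}$, and $k(\tau-\tau')=\int\theta\,d\xi\ge\Theta(\xi-\xi')$. By Eq. (12), the quantity $X=|\rho|+|\mathbf j|$ obeys

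$$
X(\xi)\le Ce^{-(1-\delta)(\xi-\xi_1)}\|h(\xi_1)\|+C\int_{\xi_1}^\xi d\xi'\,\frac{e^{-(1-\delta)(\xi-\xi')}}{\sqrt{\Theta(\xi-\xi')}}\,X(\xi').
$$

In the supremum norm with weight $e^{(1-2\delta)\xi}$, the integral operator has norm at most $C(\Theta\delta)^{-1/2}$. This is below $1/2$ for large $\Theta$. Hence $X$, and by Eq. (9) also $\|h\|$, is at most $C_\delta e^{-(1-2\delta)(\xi-\xi_1)}\|h(\xi_1)\|$. Since $\delta$ is arbitrary, the upper bound follows.

*Lower bound.* Choose a subcritical $\theta_1$ such that $\gamma_a\ge1-\delta$ on $[\theta_1,\infty)$. For $\theta\le\theta_1$, Eq. (34) gives $\|h\|\asymp\mathcal M$. Beyond this range we use that the Hermitian part of $L_\theta$ is at least $-1$, so that $\tau\partial_\tau\ln\|\Psi\|\ge-x-C$.

If the final $\theta$ lies in $[\theta_1,\Theta]$, we integrate this inequality from the time at which $\theta=\theta_1$, when $x$ is already large. If $\theta\ge\Theta$, with $\Theta$ so large that $I_a\ge3/2-\delta$ there, we integrate from $x=1$.

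It remains to see that $\|h\|$ at $x=1$ is bounded below independently of $k$. At small $x$, Eq. (9) gives $\sigma=e^{-i\kappa\cos\phi}\sigma(0)+O(x)$. From then until $x=1$, the generator in Eq. (8) is skew-adjoint up to a uniformly bounded operator. This completes the proof of Eq. (37).

*Consequences.* The exponent $I_+$ starts as $\theta^2/10$ and saturates at $3/2$. At fixed $k\neq0$ one has $\theta\to\infty$, so every such mode ultimately decays as $\exp[-\frac32x+o(x)]$. Müller–Israel–Stewart theory does not reproduce this. With the RTA values of $\eta$ and $\tau_\pi$, the least damped solution of Ref. [12] falls only as $e^{-x/3}$, up to a power.

The saturation is also visible in the energy response. At fixed $x$ and $\kappa\to\infty$,

$$
G_s^s=w(x)\,J_0(\kappa)+O_x(1/\kappa),\qquad\ln w=-\tfrac32x+O(\ln x)\ \text{ at large }x.\tag{38}
$$

The leading term is the first term of Eq. (9), whose moments are $O(\kappa^{-1/2})$. By Eq. (12) and $x'\le x(\tau'/\tau)^{2/3}$, the collision integral maps moments of size $\kappa'^{-1/2}$ to moments of size $O_x(x/\kappa)$. The iteration therefore converges geometrically at large $\kappa$, which gives Eq. (38).

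### C. Approach to viscous hydrodynamics

To first order in $\theta$, Eq. (18) gives $r_+=1+3cv_1-i\sqrt3\,\theta(v_1^2-\frac13)$. It follows that $\langle r_+^2\rangle=2-4i\theta/(5\sqrt3)$ and $\beta_+=\frac16-i\theta/(3\sqrt3)$ to this order. With Eq. (19),

$$
\ln\mathcal E_+=-\frac{\kappa^2}{10x}-\frac i{\sqrt3}\Big(\frac{4\kappa}{5x}+\frac{8\kappa^3}{125x^2}\Big)+O(\theta^2+x\theta^4).\tag{39}
$$

We can now prove Eq. (1). Take $\theta_1$ small. For $\theta\ge\theta_1$, the explicit term of Eq. (1) is exponentially small in $x$, and so is $G_s^s$ by Eq. (37). For $\theta\le\theta_1$, Eqs. (36) and (39) bound their difference by

$$
C(1+\kappa)^{1/6}\,e^{-\kappa^2/(20x)}\Big[\frac\kappa x+\frac{\kappa^3}{x^2}+\frac{(1+\kappa)^{2/3}}{x}\Big].
$$

Each term is largest at $\kappa\asymp\sqrt x$. The first two contribute $O(x^{-5/12})$ and the third $O(x^{-7/12})$.

The rate is sharp. At $\kappa=\sqrt x+O(1)$ the phase in Eq. (39) is a nonzero multiple of $x^{-1/2}$ to leading order. It shifts an oscillation of amplitude $\asymp x^{1/12}$, and the resulting difference exceeds the error in Eq. (36).

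### D. Longitudinal fluctuations

Let $q^2\ne0,1/3$ be fixed. Denote by $\psi^{(2)}$ the function (23) with $J$ replaced by $H^{(2)}$, and put $\rho^{(2)}=3\dot\psi^{(2)}+2\psi^{(2)}$. The symmetry $h^s(-\mathbf v)=\overline{h^s(\mathbf v)}$ makes $\psi$ real, so its two Hankel parts are complex conjugates. Equation (34) then gives

$$
\begin{gathered}
\big(G_s^s,\ G_s^{t,\delta},\ G_s^{t,k}\big)\simeq\operatorname{Re}\big[\mathbf c\,\mathcal E_+\rho^{(2)}\big],\qquad G_s^v\simeq\sqrt3\,\kappa\operatorname{Re}\big[c\,\mathcal E_+\psi^{(2)}\big],\\
i\langle v_3h^s\rangle\simeq q\operatorname{Re}\big[\mathcal E_+\psi^{(2)}\big],\qquad\langle v_3^2h^s\rangle\simeq G_s^{t,\delta},\qquad\langle v_1v_3h^s\rangle\simeq0 .
\end{gathered}\tag{40}
$$

Each relation holds up to $O(\varepsilon\mathcal M^s)$ for $\theta\le\theta_1$, with the small $\theta_1$ of Sec. IV D. For $\theta\ge\theta_1$ the response is exponentially small in $x$. This follows from the upper bound of Sec. V B with $\gamma=\min(\gamma_+,\gamma_\perp)$.

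The factor $\mathcal E_+$ does not depend on $q$. At late times, the six functions of $(\kappa,q,x)$ computed in Ref. [4] are thus determined to this accuracy by the two coefficients $a_\pm(q)$. These require only a calculation at $k=0$.

## VI. Conclusions & Outlook

We derived the late-time non-equilibrium Green's functions of conformal RTA kinetic theory from the untruncated linearized Boltzmann equation. Equation (36) gives their phases and amplitudes to all orders in $k\tau_R$ below the critical wave numbers. It establishes the adiabatic evolution of the sound and shear modes with an error bound. Equation (37) extends the damping exponent to all wave numbers, and Eq. (1) turns the hydrodynamization observed in Ref. [3] into a uniform estimate with a sharp rate.

The explicit term in Eq. (1) involves only conformal symmetry and $\eta/s$. This suggests why the RTA and Yang–Mills response functions of Ref. [3] are so similar, although our proof covers only the RTA.

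The results are asymptotic. We have not evaluated the constants in the error bounds, so the accuracy at typical switching times, $x\approx2.5$, remains to be determined. Above the critical wave numbers, Eq. (37) is exact for the distribution but only an upper bound for individual components of $T^{\mu\nu}$. We also have no closed form for $a_\pm(q)$. These questions, and the extension to momentum-dependent relaxation times, are natural next steps.

## Appendix A: Spectrum of the static operator

The critical wave numbers are known [8], and winding numbers have been used before to count the modes of relaxation-type models [16,17]. We give a count that needs no numerical input.

An eigenfunction with $\operatorname{Re}\zeta>0$ vanishes on the ring and satisfies $\theta r=Pr/(\zeta+iv_1)$. Thus $\theta$ is an eigenvalue of $P(\zeta+iv_1)^{-1}P$. The averages of $1$, $v_1$ and $v_1^2$ against $(\zeta+iv_1)^{-1}$ are $\alpha$, $-i\omega$ and $\zeta\omega$, which gives Eq. (17). For a finite-rank perturbation, the order of a zero of this determinant equals the algebraic multiplicity of the eigenvalue [18].

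The scalar product of the eigenvalue equation with $r$ gives $|\operatorname{Im}\lambda|\le\theta$ and $\operatorname{Re}\lambda\,\|r\|^2=-\|(1-P)r\|^2$. For $\theta>0$ no polynomial of degree at most one is an eigenfunction, so $\operatorname{Re}\lambda<0$.

### 1. Shear modes

The condition is $\theta=\chi(\zeta)\equiv\frac32\langle(1-v_1^2)/(\zeta+iv_1)\rangle$. Integration by parts gives $\operatorname{Im}\chi=-\frac32\langle v_1\ln|\zeta+iv_1|^2\rangle$, which vanishes only for real $\zeta$. On the positive axis $d\chi/d\zeta=-3\omega<0$, and $\chi$ falls from $3\pi/4$ to $0$. There is therefore one simple root for $\theta<3\pi/4$ and none otherwise.

### 2. Sound modes

Let $\Delta$ be the left side of the sound relation in Eq. (17).

*There are no real zeros.* As a quadratic in $\theta$, $\Delta$ has discriminant $(\alpha-3\zeta\omega)^2-12\omega^2$. For $\zeta>0$ this is negative, because

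$$
0<\alpha-3\zeta\omega<2\omega .\tag{A1}
$$

The middle expression equals $\langle(1-3v_1^2)\,\zeta/(\zeta^2+v_1^2)\rangle$. It is positive since both factors decrease with $|v_1|$ and the first has zero mean. The upper bound is equivalent to $(2+3\zeta)/(1+2\zeta+3\zeta^2)-\alpha>0$. This difference vanishes at infinity and has the negative derivative $-8\zeta/[(1+\zeta^2)(1+2\zeta+3\zeta^2)^2]$.

*Zeros reach the boundary at only one value of $\theta$.* Write $\Delta=\mathsf N-\alpha\mathsf D$, with $\mathsf N=\theta^2+3-3\theta\zeta$ and $\mathsf D=\theta+3\zeta-3\theta\zeta^2$. Zeros cannot approach infinity, where $\Delta\to\theta^2$. They cannot approach $\pm i$, where $\alpha$ diverges and $\mathsf D\ne0$.

On $\zeta=iy$ the ratio $\mathsf N/\mathsf D$ has positive real part. For $|y|>1$, $\alpha$ is imaginary, so there is no zero. For $|y|<1$ we have $\alpha=\pi/2-i\operatorname{artanh}y$. The point $y=0$ is excluded because $\theta+3/\theta>\pi/2$. For $0<|y|<1$ and $t=1+3y^2$, the condition $\Delta=0$ becomes

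$$
\frac\pi2=\frac{\theta(\theta^2t+3)}{\theta^2t^2+3(t-1)},\qquad\frac{\operatorname{artanh}y}{y}=\frac{9+3\theta^2(1+t)}{\theta^2t^2+3(t-1)} .\tag{A2}
$$

In the second equation, the left side increases with $t$ from $1$ to $\infty$. The right side decreases in both $t$ and $\theta$. For $t\le3/2$ the left side is at most $6/5$ and the right side at least $10/3$. This equation thus defines a unique decreasing function $t(\theta)\in(3/2,4)$.

The right side of the first equation decreases in $t$. Its $\theta$-derivative has the sign of $\theta^4t^3+3\theta^2t(2t-3)+9(t-1)$, which is positive for $t\ge3/2$. Along $t(\theta)$ it therefore increases strictly from $0$ to $\infty$. Hence Eq. (A2) determines a unique $\theta=\theta_+$. By the argument principle, the number of zeros with $\operatorname{Re}\zeta>0$ is constant on each side of $\theta_+$.

*Small $\theta$.* The spectrum lies within $\theta$ of $\{0,-1\}$, since $P-1$ is self-adjoint. The double eigenvalue $0$ splits at first order into $\mp i\theta/\sqrt3$, so both branches and their eigenfunctions are analytic [18].

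An eigenvalue near $-1$ would have $|\zeta|\le1$, where $\Delta=3\omega+O(\theta(1+|\alpha|))$. But $\omega$ has no zero on this closed half disc. In the interior, $\zeta\omega=\langle v_1^2/(\zeta+iv_1)\rangle$ has positive real part. On the imaginary segment, $\operatorname{Im}\omega=-\pi y/2$ and $\omega(0)=1$. Near $\pm i$, $|\omega|\asymp|\alpha|$. Thus $1+|\alpha|\le C|\omega|$, and $\Delta\ne0$ there for small $\theta$.

There are consequently exactly two zeros for $\theta<\theta_+$. Being non-real, they are complex conjugate and simple.

*Large $\theta$.* A zero must have $|\operatorname{Im}\zeta|\le1$ and $0<\operatorname{Re}\zeta\le1/\theta$. In this region $\operatorname{Re}(\mathsf N/\mathsf D)\ge\theta[\frac14+o(1)]$, whereas $\operatorname{Re}\alpha\le\pi/2$. So there are no zeros for $\theta>\theta_+$. An interior zero at $\theta=\theta_+$ would persist to larger $\theta$, and hence $\operatorname{Re}\lambda_\pm\to-1$ as $\theta\to\theta_+$.

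## Appendix B: Differential inequalities

### 1. Comparison estimate

Suppose that for $x\ge1$ two nonnegative functions obey

$$
\dot X_1\le\varrho X_1+C(X_2+X_1/x),\qquad\dot X_2\le(\varrho-\delta x+C)X_2+CX_1\tag{B1}
$$

with $\delta>0$ and a real function $\varrho(\tau)$. Then, with $C'$ depending only on $C$ and $\delta$,

$$
(X_1+xX_2)(\tau)\le C'\,(X_1+xX_2)(\tau')\,\exp\int_{\tau'}^\tau\varrho\,d\ln\tau'' .\tag{B2}
$$

To see this, let $X=\max(X_1,\ \delta xX_2/2C)$. Where the first entry is the larger, $X_2\le2CX_1/(\delta x)$, so $\dot X\le(\varrho+C''/x)X$. Where the second is the larger, $CX_1\le\delta xX_2/2$. Then $\dot X\le(\varrho+C+1-\delta x/2)X$, which is again at most $(\varrho+C''/x)X$. Since $\int_{x\ge1}d\ln\tau/x\le3/2$, Eq. (B2) follows.

### 2. Norms adapted to the spectrum

Let $\tilde L_\theta$ be $L_\theta$ or $L_\theta-\Pi_\theta$, restricted to a symmetry sector, with $\theta$ in a compact interval. Suppose its spectrum lies in $\operatorname{Re}\lambda<\mu(\theta)$, where $\mu>-1$ is continuous. Then there are norms $\|\cdot\|_\theta$, uniformly equivalent to $\|\cdot\|$, such that every solution of $\dot g=(x\tilde L_\theta+S)g+f$ obeys

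$$
\tau\partial_\tau\|g\|_\theta\le(x\mu+C)\|g\|_\theta+C\|f\| .\tag{B3}
$$

Modified norms are a standard tool of hypocoercivity [19]. The additional requirement here is compatibility with the unbounded operator $S$.

At fixed $\theta$ the operator $\tilde L$ is bounded, so the integral

$$
M=\int_0^\infty dt\,e^{-2\mu t}\,e^{t\tilde L^\dagger}e^{t\tilde L}
$$

converges in norm. It is bounded below by a positive constant and satisfies $M\tilde L+\tilde L^\dagger M=2\mu M-1$. Now $\tilde L$ differs from $-1-i\theta v_1$ by an operator of finite rank. By Duhamel's formula, $e^{t\tilde L}$ is therefore $e^{-t}$ times a unitary operator, plus a compact operator. Hence $M$ is the constant $1/(2+2\mu)$ plus a compact operator.

We replace the compact part by its projection on finitely many spherical harmonics and Fourier modes of the ring. If enough modes are kept, positivity and the inequality $M\tilde L+\tilde L^\dagger M\le2\mu M$ hold in a neighborhood of the chosen $\theta$. Both properties are preserved by convex combinations. A smooth partition of unity then gives a family $M_\theta$ on the whole interval, with $\partial_\theta M_\theta$ and $[M_\theta,S]$ bounded.

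Set $\|g\|_\theta^2=(g,M_\theta g)$. In its time derivative $S$ enters only through $[M_\theta,S]$, and $\dot\theta$ is bounded. This gives Eq. (B3).

No smoothness of the solution in $\mathbf v$ is needed here or in the main text. The function $\tau^{-S}g$ is differentiable in norm, $\tau^{-S}$ is unitary, and the finite-rank terms pair $g$ only with smooth functions.

## References

[1] L. Keegan, A. Kurkela, A. Mazeliauskas and D. Teaney, JHEP 08 (2016) 171.

[2] A. Kurkela, A. Mazeliauskas, J.-F. Paquet, S. Schlichting and D. Teaney, arXiv:1805.01604 and arXiv:1805.00961.

[3] S. Kamata, M. Martinez, P. Plaschke, S. Ochsenfeld and S. Schlichting, arXiv:2004.06751.

[4] X. Du, S. Schlichting and J. Zhu, arXiv:2512.08007.

[5] W. Ke and Y. Yin, arXiv:2312.08062.

[6] U. Sharell, J. Brewer and W. Ke, arXiv:2609.20705.

[7] J. Brewer, L. Yan and Y. Yin, arXiv:1910.00021.

[8] P. Romatschke, Eur. Phys. J. C 76, 352 (2016).

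[9] S. Floerchinger and U. A. Wiedemann, arXiv:1108.5535.

[10] S. Shi, J. Liao and P. Zhuang, arXiv:1405.4546.

[11] N. Brouzakis, S. Floerchinger, N. Tetradis and U. A. Wiedemann, arXiv:1411.2912.

[12] X. An and M. Spaliński, arXiv:2312.17237.

[13] G. Baym, Phys. Lett. B 138, 18 (1984); W. Florkowski, R. Ryblewski and M. Strickland, Phys. Rev. C 88, 024903 (2013).

[14] J. Vredevoogd and S. Pratt, Phys. Rev. C 79, 044915 (2009).

[15] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Ch. 5.

[16] J. Hu, arXiv:2310.05606.

[17] F. Kogelbauer and I. Karlin, arXiv:2301.03069.

[18] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chs. II, IV and VII.

[19] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. 202, no. 950 (2009).
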